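\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newenvironment{proof}[1][Proof]{\noindent{\bf #1}\ }{\hfill$\Box$\medskip}

\title{On a theorem of Damanik and Killip, and the embedded spectrum of matrix Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a scalar potential $V$ on a half-line, Damanik and Killip showed that if both $-d^2/dx^2+V$ and $-d^2/dx^2-V$ have finitely many bound states, then their spectra on $[0,\infty)$ are purely absolutely continuous. We prove this, and its discrete counterpart, for Hermitian $n\times n$ potentials. The power bound on solutions which underlies the scalar proof is false for $n\ge2$. We also describe what happens beyond the threshold. If $V$ is form bounded near infinity by $K$ times $-d^2/dx^2$, there is no singular continuous spectrum in $[0,\infty)$. The largest possible number of positive eigenvalues is $0$ for $K\le1$, and exactly $\lceil nK^2/2\rceil-1$ for $K>1$.
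\end{abstract}

\section{Introduction}

In \cite{DK} Damanik and Killip proved that the bound states of a half-line Schr\"odinger operator control its embedded spectrum. If $V$ is real and uniformly locally square integrable, and the Dirichlet operators $-d^2/dx^2\pm V$ both have finite negative spectrum, then both are purely absolutely continuous on $[0,\infty)$. They proved the corresponding statement for difference operators as well. The whole line was treated by Damanik, Killip and Simon \cite{DKS}, and operators with infinitely many bound states by Damanik and Remling \cite{DR}. All these results concern scalar potentials. Here we consider the system
\begin{equation}\label{eq:S}
-u''+V(x)u=\lambda u,\qquad x\ge0,
\end{equation}
where $V$ is a locally integrable function whose values are Hermitian $n\times n$ matrices. For such systems Molchanov and Vainberg \cite{MV} showed that square integrable potentials preserve the absolutely continuous spectrum, but this does not exclude singular spectrum. To our knowledge it has not been decided whether the Damanik--Killip theorem holds for systems.

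We first recall what is needed about Titchmarsh--Weyl matrices; see \cite{HS,GT}. A self-adjoint boundary condition at $0$ is given by $n\times n$ matrices with $P_1^*P_1+P_2^*P_2=I$ and $P_1^*P_2=P_2^*P_1$. Let $\Phi$ and $\Theta$ be the matrix solutions of (\ref{eq:S}) with
\[
\Phi(0)=P_2,\quad \Phi'(0)=P_1,\qquad \Theta(0)=P_1,\quad \Theta'(0)=-P_2 .
\]
The solutions satisfying the boundary condition are those of the form $\Phi\xi$, $\xi\in\mathbb C^n$. In the limit-point case the condition defines a self-adjoint operator $H$. For $\Im\lambda>0$ there is then a unique matrix $M(\lambda)$ such that $\Psi=\Theta+\Phi M$ is square integrable, and
\begin{equation}\label{eq:green}
\Im\lambda\int\Psi^*\Psi\,dx=\Im M(\lambda).
\end{equation}
The measure $\mu$ in the Nevanlinna representation of $\tr M$ has the maximal spectral type of $H$. It satisfies
\begin{equation}\label{eq:mu}
\mu([E-\varepsilon,E+\varepsilon])\le2\varepsilon\tr\Im M(E+i\varepsilon),
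\end{equation}
and its singular part is carried by the set where $\tr\Im M(E+i\varepsilon)\to\infty$ as $\varepsilon\downarrow0$. The multiplicity of the absolutely continuous spectrum is, for almost every $E$, the rank of $\Im M(E+i0)$.

Our principal result is the following.

\begin{theorem}\label{th:main}
Suppose that $-d^2/dx^2+V$ and $-d^2/dx^2-V$ both have self-adjoint realisations whose negative spectral subspaces are finite dimensional. Then (\ref{eq:S}) is limit-point at infinity. For every self-adjoint boundary condition, the spectrum of $H$ on $[0,\infty)$ is purely absolutely continuous, of uniform multiplicity $n$.
\end{theorem}

Since the boundary condition is arbitrary, this includes matrix potentials on the whole line and on finite star graphs.

The scalar proof rests on the fact that solutions at a positive energy cannot decay faster than $x^{-\gamma}$, for a fixed $\gamma<1/2$. This excludes eigenvalues, and by power-law subordinacy \cite{JL} it gives the spectral measure a positive Hausdorff dimension. For $n\ge2$ there is no such $\gamma$: every exponent below $1/2$ occurs, at any prescribed positive energy (Proposition \ref{pr:ex}). We therefore need the endpoint estimate $x^{-1/2}$, without loss. A further difficulty is that the direction of a vector solution rotates, so that it is not enough to estimate the potential along fixed vectors. We shall test the hypothesis along the moving directions of the outgoing and the incoming amplitudes. When the two inequalities are added, the terms due to rotation cancel.

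In Section \ref{sec:main} we prove a more general theorem, which contains Theorem \ref{th:main}. Section \ref{sec:discrete} treats difference operators. The examples in Section \ref{sec:examples} show that the constants cannot be improved.

\section{The embedded spectrum}\label{sec:main}

For $K>0$ we say that $V$ satisfies $(\mathrm H_K)$ if there is an $x_0$ such that
\[
\Big|\int\ip{Vu}{u}\,dx\Big|\le K\int|u'|^2dx
\]
for all $u\in H^1$ with compact support in $(x_0,\infty)$. The hypothesis of Theorem \ref{th:main} implies $(\mathrm H_1)$. Otherwise one of the forms $\int|u'|^2\pm\ip{Vu}{u}$ would be negative on infinitely many functions with disjoint supports. Theorem \ref{th:main} thus follows from parts (a) and (c) of the next result.

\begin{theorem}\label{th:K}
Suppose that $V$ satisfies $(\mathrm H_K)$. Then (\ref{eq:S}) is limit-point at infinity, and the following hold for every self-adjoint boundary condition.
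\begin{itemize}
\item[(a)] If $K\le1$, then $H$ has no eigenvalues in $[0,\infty)$.
\item[(b)] The number of positive eigenvalues of $H$, counted with multiplicity, is strictly less than $nK^2/2$.
\item[(c)] On $[0,\infty)$ there is no singular continuous spectrum, and the absolutely continuous spectrum has uniform multiplicity $n$.
\end{itemize}
Conversely, let $K>1$ and $1\le m<nK^2/2$. Then any $m$ distinct positive numbers are Dirichlet eigenvalues for some smooth real symmetric potential satisfying $(\mathrm H_K)$.
\end{theorem}

Thus the largest possible number of positive eigenvalues jumps from $0$ to $\lfloor n/2\rfloor$ as $K$ passes $1$. For $n=1$, by contrast, there are none until $K$ exceeds $\sqrt2$.

\subsection{Reduction to a first order system}

We require two lemmas. The first is the matrix form of a decomposition in \cite{DK}. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_2$ for the Hilbert--Schmidt norm. An $n\times n$ matrix solution $U$ is \emph{conjoined} if $U^*U'$ is Hermitian and $\ker U\cap\ker U'=\{0\}$. The solution $\Phi$ at $\lambda=0$ is an example.

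\begin{lemma}\label{le:W}
Assume $(\mathrm H_K)$, and let $U_\pm$ be conjoined solutions of $U''=\pm K^{-1}VU$. Then $U_\pm$ are invertible for large $x$. Translate the variable so that the half-line becomes $[x_*,\infty)$, $x_*\le0$, and they are invertible on $[0,\infty)$. Define Hermitian matrices $\Gamma$ and $W$ on $[0,\infty)$ by
\[
U_\pm'U_\pm^{-1}=\Gamma\pm W/K,
\]
and put $w=\|W\|_2$ and $Q=\Gamma W+W\Gamma$. Then
\begin{gather}
V=W'+Q,\qquad \Gamma'+\Gamma^2+K^{-2}W^2=0,\qquad 0\le\Gamma\le1/x, \label{eq:ric}\\
\int|Wu|^2dx\le K^2\int|u'|^2dx \label{eq:hardy}
\end{gather}
for $u\in H^1$ with compact support in $(0,\infty)$. Moreover, for $X\ge1$,
\begin{gather}
\int_X^\infty w^2dx\le\frac{nK^2}{X},\qquad \int_X^{2X}w\,dx\le C,\qquad
\int_X^\infty\frac{w}{x}\,dx\le\frac CX, \label{eq:tails}\\
\int_1^Xxw^2dx\le\frac{nK^2}{4}\log X+C. \label{eq:log}
\end{gather}
\end{lemma}

\begin{proof}
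Let $U$ be either of $U_\pm$. Suppose that $U(x_j)\xi_j=0$, with $\xi_j\ne0$, at $n+1$ distinct points $x_j>x_0$. Choose scalars $t_j$, not all zero, with $\sum t_j\xi_j=0$. Then $u=\sum t_j1_{\{x<x_j\}}U\xi_j$ belongs to $H^1$, has compact support in $(x_0,\infty)$, and satisfies
\[
-u''\pm K^{-1}Vu=\sum t_jU'(x_j)\xi_j\,\delta_{x_j}.
\]
The vector $U'(x_j)\xi_j$ is orthogonal to the range of $U(x_j)$, which contains $u(x_j)$. Hence the nonnegative form $\int|u'|^2\pm K^{-1}\ip{Vu}{u}$ vanishes at $u$. So $u$ lies in the kernel of this form, and the right hand side above is zero. This is impossible, since $U'(x_j)\xi_j\ne0$.

The matrices $A_\pm=U_\pm'U_\pm^{-1}$ are Hermitian and satisfy $A_\pm'+A_\pm^2=\pm V/K$. Adding and subtracting gives the two equations in (\ref{eq:ric}). For a unit vector $\xi$ the function $g=\ip{\Gamma\xi}{\xi}$ satisfies $g'\le-g^2$ on all of $[0,\infty)$, which forces $0\le g\le1/x$. Inequality (\ref{eq:hardy}) follows from
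\[
0\le\int|u'-\Gamma u|^2=\int|u'|^2+\ip{(\Gamma'+\Gamma^2)u}{u}.
\]
Next, $\int_X^\infty W^2\le K^2\Gamma(X)$. This gives the first bound in (\ref{eq:tails}), and the others follow by the Cauchy--Schwarz inequality on dyadic intervals.

For $X\ge2$ let $\varphi_X$ be the continuous function which equals $\sqrt x$ on $[2,X]$, is linear on $[1,2]$ and on $[X,2X]$, and vanishes elsewhere. Then
\begin{equation}\label{eq:phi}
\varphi_X^2\le x,\qquad \int(\varphi_X')^2dx\le\tfrac14\log X+3 .
\end{equation}
Apply (\ref{eq:hardy}) to $\varphi_X\xi$ and sum over an orthonormal basis to obtain (\ref{eq:log}).
\end{proof}

The limit-point property follows at once. For compactly supported $u$ on $[1,\infty)$ with $u(1)=0$, we have
\[
\Big|\int\ip{Vu}{u}\Big|\le C\|u\|_{L^\infty}\|u'\|_{L^2}+C\|u\|_{L^\infty}^2
\le\|u'\|_{L^2}^2+C_1\|u\|_{L^2}^2 .
\]
So $\lambda=-C_1-1$ is a point of regular type. If a square integrable solution at this $\lambda$ vanishes at $1$, then $\int\chi^2|u|^2\le\int(\chi')^2|u|^2$ for every real cut-off function $\chi$, and so $u=0$. The deficiency index is therefore $n$.

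From now on we keep the translated variable, put $\lambda=k^2$, and let $k$ range over a compact interval $J\subset(0,\infty)$. The constants $c,C>0$ may depend on $V$, $K$ and $J$, but not on $k$, on $x$ or on the solution.

\begin{lemma}\label{le:amp}
To each solution $u$ of (\ref{eq:S}) there corresponds, linearly and bijectively, a solution $z=(a,b)$ of a linear system on $[1,\infty)$, with $a,b\in\mathbb C^n$, such that:
\begin{itemize}
\item[(i)] with $\theta=\theta(x,k)=e^{-2ikx}$ and $q=w/x$,
\begin{equation}\label{eq:dirac}
a'=\theta Wb+O(q|z|),\qquad b'=\bar\theta Wa+O(q|z|);
\end{equation}
\item[(ii)] $|a|^2-|b|^2$ is constant, and is zero if $u$ satisfies the boundary condition;
\item[(iii)] $|z|$ is comparable with $|u|+|u'-Wu|$, and $\int_x^{x+\pi/k}|u|^2\ge c|z(x)|^2$ for all large $x$.
\end{itemize}
\end{lemma}

\begin{proof}
Define $y=(y_1,y_2)$ by
\[
u=y_1e^{ikx}+y_2e^{-ikx},\qquad u'-Wu=ik(y_1e^{ikx}-y_2e^{-ikx}).
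\]
Using $V=W'+Q$ we find
\begin{equation}\label{eq:y}
y_1'=\theta Wy_2+\frac{e^{-ikx}}{2ik}(Q-W^2)u,\qquad
y_2'=\bar\theta Wy_1-\frac{e^{ikx}}{2ik}(Q-W^2)u .
\end{equation}
Write this as $y'=(\mathcal W+\mathcal E)y$, where $\mathcal E$ contains the terms with $Q-W^2$. By (\ref{eq:tails}), $\int_x^\infty\|\mathcal E\|\le C/x$. So the solution of $\mathcal P'=\mathcal E\mathcal P$ with $\mathcal P(\infty)=I$ satisfies $\mathcal P^{\pm1}=I+O(1/x)$. It preserves the form $|y_1|^2-|y_2|^2$, because $Q-W^2$ is Hermitian.

Put $z=\mathcal P^{-1}y$. Then $z'=\mathcal P^{-1}\mathcal W\mathcal Pz$, which gives (i). Also $|a|^2-|b|^2=k^{-1}\Im\ip{u'}{u}$, which gives (ii). Finally, $y(t)=y(x)+o(|y(x)|)$ for $t\in[x,x+\pi/k]$ as $x\to\infty$, and $e^{\pm ikt}$ are orthogonal on this interval. This gives (iii).
\end{proof}

\noindent{\bf Notes}
\begin{enumerate}
\item The only properties of $q$ that we shall use are
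\begin{equation}\label{eq:q}
\int_1^\infty q\,dx<\infty,\qquad \int_1^\infty xq(q+w)\,dx<\infty .
\end{equation}
\item Let $T(x,k)$ be the fundamental matrix of the system for $z$, with $T(1,k)=I$. By (ii), $\|T^{-1}\|=\|T\|$. By (\ref{eq:tails}), $\|T(x,k)\|\le Cx^{C_0}$ for some $C_0$.
\item Suppose that $e(x)$ has a primitive bounded by $B$, and that $|f|\le C$ and $|f'|\le C(w+q)$. Integration by parts gives
\begin{equation}\label{eq:osc}
\Big|\int_X^{X'}e(x)f(x)\frac{dx}x\Big|\le\frac{CB}{X}\qquad(1\le X\le X').
\end{equation}
\end{enumerate}

\subsection{Proof of parts (a) and (b)}

\begin{proof}[Proof of (a) for positive energies]
We may take $K=1$. Let $u\ne0$ be a solution satisfying the boundary condition. Put
\[
r=|a|=|b|>0,\qquad \alpha=a/r,\qquad\beta=b/r,\qquad\sigma=r'/r .
\]
Since $\Re\ip{\alpha'}{\alpha}=0$, we have $|a'|^2/r^2=\sigma^2+|\alpha'|^2$, and similarly for $b$. Hence (\ref{eq:dirac}) gives
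\begin{equation}\label{eq:rot1}
2\sigma^2+|\alpha'|^2+|\beta'|^2\le|W\alpha|^2+|W\beta|^2+Cq(q+w).
\end{equation}
On the other hand, (\ref{eq:hardy}) applied to $\varphi_X\alpha$ and to $\varphi_X\beta$ gives
\begin{equation}\label{eq:rot2}
\int\varphi_X^2\big(|W\alpha|^2+|W\beta|^2\big)\le2\int(\varphi_X')^2+\int\varphi_X^2\big(|\alpha'|^2+|\beta'|^2\big).
\end{equation}
Multiply (\ref{eq:rot1}) by $\varphi_X^2$, integrate, and use (\ref{eq:rot2}). The terms with $\alpha'$ and $\beta'$ cancel. By (\ref{eq:phi}) and (\ref{eq:q}) we are left with
\[
\int_2^Xx\sigma^2dx\le\tfrac14\log X+C .
\]
Since $|\sigma|\le x\sigma^2+1/(4x)$, it follows that $|\log r(X)-\log r(2)|\le\frac12\log X+C$. Thus $r(X)^2\ge c\,r(2)^2/X$, and by Lemma \ref{le:amp}(iii) $u$ is not square integrable.
\end{proof}

\begin{proof}[Proof of (a) at zero energy]
Again $K=1$. In Lemma \ref{le:W} take for $U_+$ the solution $\Phi$ at $\lambda=0$. A solution $u=\Phi\xi\ne0$ then has no zeros on $[0,\infty)$, and $u'=(\Gamma+W)u$. The matrix $G=x\Gamma$ satisfies
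\[
0\le G\le I,\qquad xG'=G-G^2-x^2W^2 .
\]
Put
\[
v=\frac u{|u|},\qquad d=-x(\log|u|)',\qquad g=\ip{Gv}{v},\qquad h=Gv-gv,\qquad s=xv' .
\]
The equation for $u$ reads $s-dv=(G+xW)v$. This shows that $\ip sv$ is real, and hence zero since $|v|=1$. Also $h\perp v$, so that
\[
|xWv|^2=|s-h|^2+(d+g)^2,\qquad |h|^2=\ip{G^2v}{v}-g^2\le g-g^2 .
\]
Consequently
\begin{align*}
xg'&=g-g^2-|h|^2-|s-h|^2-(d+g)^2+2\Re\ip hs\\
&=g-g^2+2|h|^2-|s-2h|^2-(d+g)^2\\
&\le3(g-g^2)-(d+g)^2\\
&=\tfrac32\big(\tfrac12-d\big)-3\big(g-\tfrac14\big)^2-\big(d+g-\tfrac34\big)^2 .
\end{align*}
Therefore $(\log|u|)'\ge-\frac1{2x}+\frac23g'$. Since $0\le g\le1$, we obtain
\begin{equation}\label{eq:zero}
|u(x)|\ge e^{-2/3}|u(1)|\,x^{-1/2}\qquad(x\ge1),
\end{equation}
and $u$ is not square integrable.
\end{proof}

For part (b) we use almost orthogonality, as Kiselev, Last and Simon \cite{KLS} did for scalar potentials of size $O(1/x)$.

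\medskip
\begin{proof}[Proof of (b)]
Take finitely many distinct eigenvalues $k_j^2>0$, with multiplicities $m_j$, and let $m=\sum m_j\ge1$. Let $a_j$ and $b_j$ be the $n\times m_j$ matrices whose columns are the amplitudes of a basis of the $j$th eigenspace. By Lemma \ref{le:amp},
\[
R_j:=a_j^*a_j=b_j^*b_j>0,\qquad \int_1^\infty\tr R_j\,dx<\infty .
\]
The matrices $a_jR_j^{-1/2}$ and $b_jR_j^{-1/2}$ are isometries, while $a_j'R_j^{-1/2}$ and $b_j'R_j^{-1/2}$ are $O(w+q)$. Hence $Z_j=b_jR_j^{-1}a_j^*$ satisfies $\|Z_j\|_2^2=m_j$ and $Z_j'=O(w+q)$. By (\ref{eq:dirac}),
\[
\sum_j(\log\det R_j)'=\tr(WY)+O(q),\qquad
Y=\sum_j\big(e^{-2ik_jx}Z_j+e^{2ik_jx}Z_j^*\big).
\]
The frequencies $\pm2k_j$ are distinct, so (\ref{eq:osc}) gives $\int_1^X\|Y\|_2^2\,dx/x=2m\log X+O(1)$. By (\ref{eq:log}) and the Cauchy--Schwarz inequality,
\[
\sum_j\log\det R_j(X)\ge-K\sqrt{nm/2}\,\log X-O(1).
\]
The inequality between the arithmetic and geometric means now shows that $\sum_j\tr R_j(X)$ is at least a positive multiple of $X^{-K\sqrt{n/(2m)}}$. As it is integrable, $K\sqrt{n/(2m)}>1$.
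\end{proof}

\subsection{Proof of part (c)}\label{sec:sc}

We follow the scheme by which Kiselev \cite{Ki} excluded singular continuous spectrum for scalar potentials of size $O(1/x)$. It requires three lemmas. The first is a crude matrix substitute for the inequality of Jitomirskaya and Last \cite{JL}, and the third adapts a step of \cite{DK,Re}. Put
\[
\tau(X,k)=\max_{1\le x\le X}\|T(x,k)\| .
\]
The only properties of $\theta$ used here are $|\theta|=1$ and
\begin{equation}\label{eq:theta}
\Big|\int_I\theta(x,k)\overline{\theta(x,k')}\,dx\Big|\le\frac C{|k-k'|}\qquad\text{for every interval }I .
\end{equation}

\begin{lemma}\label{le:M}
There is $c_0>0$ such that, if $X$ is large, $\tau\ge\tau(X,k)$ and $\varepsilon=c_0/(X\tau^4)$, then $M=M(k^2+i\varepsilon)$ satisfies
\[
\Im M\ge c\,\tau^{-6}(I+M^*M).
\]
In particular $\|M\|\le C\tau^6$ and $\mu([k^2-\varepsilon,k^2+\varepsilon])\le C\tau^2/X$.
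\end{lemma}

\begin{proof}
Let $\psi=\Psi\xi$ at $\lambda=k^2+i\varepsilon$. Its Cauchy data at $x_*$ have norm $D=(|\xi|^2+|M\xi|^2)^{1/2}$. Let $u$ be the solution at $\lambda=k^2$ with the same data. Since $\|T^{\pm1}\|\le\tau$ on $[1,X]$, Lemma \ref{le:amp}(iii) gives
\[
\max_{[x_*,X]}|u|\le C\tau D,\qquad \|u\|_{L^2(x_*,X)}\ge c\sqrt X\,D/\tau .
\]
The kernel in the variation of constants formula at $\lambda=k^2$ is $O(\tau^2)$ on $[x_*,X]$. As $\varepsilon X\tau^2\le c_0$, Gronwall's inequality gives $|\psi-u|\le C\varepsilon X\tau^3D=Cc_0D/\tau$ there. For small $c_0$ it follows that $\|\psi\|^2_{L^2}\ge cXD^2/\tau^2$. Now use (\ref{eq:green}) and (\ref{eq:mu}).
\end{proof}

\begin{lemma}\label{le:few}
There are $N\in\mathbb N$ and $\kappa\in(0,1)$ such that, for all large $X$, the set
\[
S(X)=\{k\in J:\ \tau(X,k)>X^{1/8}\}
\]
is covered by $N$ intervals of radius $X^{-\kappa}$.
\end{lemma}

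\begin{proof}
Choose $\kappa\in(0,1)$ with $C_0\kappa<1/16$, and $N>64nK^2$. It suffices to show that $S(X)$ cannot contain points $k_1,\dots,k_N$ at mutual distances at least $X^{-\kappa}$.

Suppose that it does. Since $\tau(X^\kappa,k)\le X^{1/16}$ for large $X$, there are solutions $z_j=(a_j,b_j)$ at $k_j$, and points $x_j\in[X^\kappa,X]$, with $|z_j(x_j)|>X^{1/16}|z_j(X^\kappa)|$. Put $Z_j=2b_ja_j^*/|z_j|^2$. Then $\|Z_j\|_2\le1$, $Z_j'=O(w+q)$ and
\[
(\log|z_j|)'=\Re\big(\theta(x,k_j)\tr(WZ_j)\big)+O(q).
\]
Let $Y=\sum_j1_{[X^\kappa,x_j]}\theta(\cdot,k_j)Z_j$. By (\ref{eq:osc}) and (\ref{eq:theta}), $\int\|Y\|_2^2\,dx/x\le N\log X+CN^2$. Using (\ref{eq:log}) we get
\[
\frac N{16}\log X\le\Big(\frac{nK^2}4\log X+C\Big)^{1/2}\big(N\log X+CN^2\big)^{1/2}+CN .
\]
By the choice of $N$, this is false for large $X$.
\end{proof}

\begin{lemma}\label{le:bdd}
Let $\nu$ be a finite measure on $J$. Suppose that $\nu(I)\le C|I|^\delta$ for some $\delta\in(0,1)$ and all intervals $I$. Then $T(\cdot,k)$ is bounded for $\nu$-almost every $k$.
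\end{lemma}

\begin{proof}
Consider the operator $\mathcal Ff(k)=\int\theta(x,k)f(x)\,dx$ from $L^2(X,2X)$ to $L^2(\nu)$. By (\ref{eq:theta}), the kernel of $\mathcal F\mathcal F^*$ is bounded by $C\min(X,|k-k'|^{-1})$. Schur's test gives $\|\mathcal F\|^2\le CX^{1-\delta}$.

Divide $[X,2X]$ into $p=\lceil X^{\delta/2}\rceil$ intervals $I$ with $\int_Iw\le C/p$, and put
\[
\Sigma_X(k)=\sum_I\Big\|\int_I\theta(x,k)W(x)\,dx\Big\|_2 .
\]
Then
\[
\int\Sigma_X^2\,d\nu\le CpX^{1-\delta}\int_X^{2X}w^2\le CX^{-\delta/2}.
\]
So $\sum_l\Sigma_{2^l}(k)<\infty$ for $\nu$-almost every $k$. By (\ref{eq:dirac}), the transfer matrix across one interval $I$ has norm at most
\[
1+C\Big(\Big\|\int_I\theta W\Big\|_2+p^{-2}+\int_Iq\Big).
\]
The transfer matrix across $[X,2X]$ therefore has norm at most $\exp C(\Sigma_X+X^{-\delta/2}+\int_X^{2X}q)$. The product of these bounds over $X=2^l$ converges almost everywhere. Transfer matrices within a dyadic interval are uniformly bounded by (\ref{eq:tails}), and the lemma follows.
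\end{proof}

\begin{proof}[Proof of (c)]
Regard $\mu$ as a measure in the variable $k$. Let $\mathcal B$ be the set of $k\in J$ for which $T(\cdot,k)$ is bounded. For $k\in\mathcal B$, Lemma \ref{le:M} shows that $M(k^2+i\varepsilon)$ remains bounded and $\Im M(k^2+i\varepsilon)$ remains uniformly positive definite as $\varepsilon\downarrow0$. Hence the singular part of $\mu$ does not charge $\mathcal B$. By Lemma \ref{le:bdd}, $\mathcal B$ has full Lebesgue measure in $J$, which proves the assertion about multiplicity. It remains to show that the restriction of $\mu$ to $J\setminus\mathcal B$ is carried by a countable set.

Take $X_1$ large, $X_{l+1}=X_l^{2/\kappa}$ and $S_l=S(X_l)$. Lemma \ref{le:M} with $\tau=X_l^{1/8}$ gives
\begin{equation}\label{eq:small}
\mu([k-2X_l^{-2},k+2X_l^{-2}])\le CX_l^{-3/4}\qquad(k\in J\setminus S_l).
\end{equation}
By Lemma \ref{le:few}, $S_{l+1}$ is covered by $N$ intervals of radius $X_l^{-2}$. Applying (\ref{eq:small}) to those which meet $J\setminus S_l$, we find that
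\[
\mu(S_{l+1}\setminus S_l)\le CNX_l^{-3/4}.
\]
This is summable. By the Borel--Cantelli lemma, $\mu$-almost every $k\in J$ belongs, for some $L$, to one of the sets
\[
\bigcap_{l\ge L}S_l,\qquad D_L=J\setminus\bigcup_{l\ge L}S_l .
\]
The first has at most $N$ points. If $k\in D_L$ and $X_{l+1}^{-2}<\varepsilon\le X_l^{-2}$ with $l\ge L$, then (\ref{eq:small}) gives $\mu([k-\varepsilon,k+\varepsilon])\le C\varepsilon^{3\kappa/16}$. Thus Lemma \ref{le:bdd} applies to the restriction of $\mu$ to $D_L$, and $\mu(D_L\setminus\mathcal B)=0$. Since $J$ was arbitrary, the proof is complete.
\end{proof}

\section{The discrete case by a change of variables}\label{sec:discrete}

We now consider the operator
\[
(h_Vu)(j)=-u(j+1)-u(j-1)+V(j)u(j),\qquad j\ge1,\quad u(0)=0,
\]
in $\ell^2(\mathbb N;\mathbb C^n)$, where the $V(j)$ are Hermitian. The case $n=1$ of the following result is in \cite{DK}.

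\begin{theorem}
If the spectral subspace of $h_V$ for $\mathbb R\setminus[-2,2]$ is finite dimensional, then the spectrum on $[-2,2]$ is purely absolutely continuous, of uniform multiplicity $n$.
\end{theorem}

\begin{proof}
Multiplication by $(-1)^j$ conjugates $h_V$ to $-h_{-V}$. As in Section \ref{sec:main}, the hypothesis therefore gives
\[
\Big|\sum\ip{V(j)u(j)}{u(j)}\Big|\le\sum|u(j+1)-u(j)|^2
\]
for finitely supported $u$ whose support is sufficiently far out. Hence the measure $\mathbf V=\sum V(j)\delta_j$ satisfies $(\mathrm H_1)$.

The proof of Lemma \ref{le:W} applies to $\mathbf V$, with a translation by an integer. The matrix $\Gamma$ is locally absolutely continuous, $W$ has the jump $V(j)$ at $j$, and $W'=-(\Gamma W+W\Gamma)$ between the integers. Writing $W_j=W(j+)$, we obtain
\[
W(x)=W_j+O(\|W_j\|/j)\quad(j<x<j+1),\qquad V(j)=W_j-W_{j-1}+Q_j,
\]
where $Q_j$ is Hermitian and $O(\|W_{j-1}\|/j)$. With (\ref{eq:tails}) this also gives $w\le Cx^{-1/2}$.

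The piecewise linear interpolant of a solution of $h_Vu=-2u$ satisfies $u''=\mathbf Vu$. The proof of (\ref{eq:zero}) does not differentiate $W$, so it applies, and $-2$ is not an eigenvalue. Replacing $V$ by $-V$ deals with $+2$.

Now let $\lambda=-2\cos k$, with $k$ in a compact interval $J\subset(0,\pi)$. For a solution $u$, define $y_j=(A_j,B_j)$ by $u(l)=A_je^{ikl}+B_je^{-ikl}$ for $l=j,j+1$. The difference equation becomes
\[
y_j=(I+N_j\otimes V(j))\,y_{j-1},\qquad
N_j=\frac1{2i\sin k}\begin{pmatrix}1&e^{-2ikj}\\-e^{2ikj}&-1\end{pmatrix}.
\]
Here $N_j^2=0$, and $I+N_j\otimes F$ preserves the form $|A|^2-|B|^2$ whenever $F$ is Hermitian. Put $z(j)=(I-N_j\otimes W_j)y_j$. Then the formula
\[
z(j-1+t)=\big(I+tN_j\otimes(Q_j-W_{j-1})\big)\big(I+tN_{j-1}\otimes W_{j-1}\big)z(j-1)
\]
is correct for $t=0$ and $t=1$. We use it to define $z$ for $0<t<1$. Since
\[
N_{j-1}-N_j=\begin{pmatrix}0&e^{-ik(2j-1)}\\e^{ik(2j-1)}&0\end{pmatrix},
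\]
the function $z$ satisfies (\ref{eq:dirac}) with
\[
\theta(x,k)=e^{-ik(2j-1)}\quad(j-1<x<j),\qquad q=w^2+w/x .
\]
Property (\ref{eq:theta}) follows by summing a geometric series. We have $q\le Cx^{-1/2}w$, so $xq(q+w)\le Cx^{1/2}w^2$, and (\ref{eq:q}) follows from (\ref{eq:tails}). Lemma \ref{le:amp}(ii) holds by construction. In place of (iii), $|z(j)|^2$ is comparable with $|u(j)|^2+|u(j+1)|^2$.

Finally, let $\Psi(j)$ be the $(j,1)$ block of $(h_V-\lambda)^{-1}$, in the original numbering, and put $M=\Psi(1)$. With $\Psi(0)=I$, this is a solution of the difference equation, and $\Im\lambda\sum_{j\ge1}\Psi^*\Psi=\Im M$. So Lemma \ref{le:M} holds, with sums in place of integrals and $-2\cos k$ in place of $k^2$. These are all the properties used in the proofs of (a) for positive energies and of (c). Those proofs now give the assertion on $(-2,2)$.
\end{proof}

\section{Examples}\label{sec:examples}

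It remains to prove the converse in Theorem \ref{th:K}. The potentials are sums of terms of Wigner--von Neumann type, as in the scalar constructions of \cite{Si,Re}. The additional point is to distribute their directions evenly in $\mathbb R^n$.

\begin{proposition}\label{pr:ex}
Let $k_1,\dots,k_m>0$ be distinct, and let $\gamma,K>0$ satisfy
\begin{equation}\label{eq:cond}
4\gamma^2\max(1,2m/n)<K^2 .
\end{equation}
Then there is a smooth real symmetric $V$ satisfying $(\mathrm H_K)$ such that, for each $j$, equation (\ref{eq:S}) at $\lambda=k_j^2$ has a solution with $u_j(0)=0$ and with $|u_j|+|u_j'|$ comparable to $x^{-\gamma}$ at infinity.
\end{proposition}

If $K>1$ and $m<nK^2/2$, we may take $\gamma>1/2$, and this completes the proof of Theorem \ref{th:K}. If $K=1$, $m=1$ and $n\ge2$, we may take any $\gamma<1/2$, as claimed in the Introduction.

\medskip
\begin{proof}
Choose unit vectors $f_1,\dots,f_{2m}\in\mathbb R^n$ with $\|\sum f_lf_l^T\|=\max(1,2m/n)$. For $2m\le n$ take them orthonormal. For $2m>n$, the Schur--Horn theorem provides a real orthogonal projection of rank $n$ in $\mathbb R^{2m}$ with constant diagonal; take $2m/n$ times this projection as their Gram matrix. Put $\alpha_j^0=(f_{2j-1}+if_{2j})/\sqrt2$.

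We take $V=W'$, with $W$ real symmetric and to be constructed. By (\ref{eq:y}) with $Q=0$, the real solutions at $k_j^2$ are $u_j=2\Re(a_je^{ik_jx})$, where
\begin{equation}\label{eq:aj}
a_j'=e^{-2ik_jx}W\bar a_j-\frac1{2ik_j}W^2\big(a_j+e^{-2ik_jx}\bar a_j\big).
\end{equation}
The Dirichlet condition says that $a_j(0)$ is purely imaginary. In this proof real parts of matrices are taken entrywise.

\emph{Step 1: steering the amplitudes.} Choose smooth paths $\zeta_j:[0,1]\to\mathbb C^n\setminus\{0\}$, constant near both ends, from a purely imaginary vector to $\alpha_j^0$. The complex symmetric matrices
\[
Z_j=\frac{\dot\zeta_j\zeta_j^T+\zeta_j\dot\zeta_j^T}{|\zeta_j|^2}
-\frac{\dot\zeta_j^T\bar\zeta_j}{|\zeta_j|^4}\,\zeta_j\zeta_j^T
\]
satisfy $Z_j\bar\zeta_j=\dot\zeta_j$. On $[0,L]$ put
\[
W(x)=\frac2L\sum_j\Re\big(e^{2ik_jx}Z_j(x/L)\big),\qquad a_j(0)=\zeta_j(0).
\]
In the variable $t=x/L$, the coefficients of (\ref{eq:aj}) are bounded. By the Riemann--Lebesgue lemma they converge weakly, as $L\to\infty$, to those of $\dot a=Z_j\bar a$. Hence $a_j(L)\to\alpha_j^0$.

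\emph{Step 2: producing decay.} Let $\chi$ be smooth, zero near $0$ and equal to $1$ on $[1,\infty)$. For $x\ge L$ put
\[
W(x)=-\frac{2\gamma\chi(x-L)}{x}\sum_j\Re\big(e^{2ik_jx}\alpha_j\alpha_j^T\big),\qquad\alpha_j=a_j/|a_j| .
\]
Then (\ref{eq:aj}) is a closed system with $|a_j'|\le C|a_j|/x$, so it has a global solution with $a_j\ne0$. For $x\ge L+1$ it takes the form
\[
\frac{a_j'}{|a_j|}=-\frac\gamma x\alpha_j+\frac1x\sum_{\omega\ne0}e^{i\omega x}F_{j,\omega}(x)+O(x^{-2}).
\]
The sum is finite, $F_{j,\omega}=O(1)$ and $F_{j,\omega}'=O(1/x)$, all uniformly in $L$. The first term changes $|a_j|$ but not $\alpha_j$. Integrating the oscillatory terms by parts, we obtain, for all $x\ge L$,
\[
\log\frac{|a_j(x)|}{|a_j(L)|}=-\gamma\log\frac xL+O(1/L),\qquad
\alpha_j(x)=\alpha_j(L)+O(1/L).
\]
This is the required decay. Moreover, $S=\sum_j(\alpha_j\alpha_j^*+\bar\alpha_j\alpha_j^T)$ is uniformly close to $\sum f_lf_l^T$ on $[L,\infty)$ when $L$ is large. By (\ref{eq:cond}) we may fix $L$ so that $4\gamma^2\sup_{x\ge L}\|S(x)\|<K^2$.

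\emph{Step 3: the form bound.} Both $W/x$ and $W^2-\gamma^2S/x^2$ are, for large $x$, finite sums of terms $x^{-2}e^{i\omega x}F(x)$ with $\omega\ne0$, $F=O(1)$ and $F'=O(1/x)$. Hence
\[
Y_\pm(x)=\int_x^\infty\Big(\pm\frac{W(t)}{Kt}+\frac{W(t)^2-\gamma^2S(t)/t^2}{K^2}\Big)dt=O(x^{-2}).
\]
The symmetric matrices $A_\pm=\pm W/K+(2x)^{-1}I+Y_\pm$ therefore satisfy
\[
A_\pm'+A_\pm^2=\pm\frac VK+\frac1{x^2}\Big(\frac{\gamma^2S}{K^2}-\frac I4\Big)+O(x^{-3})\le\pm\frac VK
\]
for all large $x$. For $u$ with compact support in that range,
\[
\int|u'|^2\pm K^{-1}\ip{Vu}{u}\ge\int|u'-A_\pm u|^2\ge0,
\]
which is $(\mathrm H_K)$.
\end{proof}

\end{document}
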